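\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Eul}{\mathrm{Eul}}
\newcommand{\tr}{\mathrm{tree}}
\newcommand{\eu}{\mathrm{tour}}
\newcommand{\ma}{\mathrm{map}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Trees and exact recursions for unicellular maps\\ on non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A unicellular map is obtained by gluing the sides of one polygon in pairs. Bernardi and Chapuy found a recursion on the topological type for non-orientable unicellular maps, which is exact when all degrees are $1$ or $3$ and only asymptotic in general. We remove the restriction on degrees: we prove an exact recursion for every degree sequence, and another one for the total number of maps of given type and size. Both come from a finer result, which holds graph by graph: unicellular maps on all surfaces correspond to decorated plane trees having the same underlying graph. This extends a theorem of Chapuy, F\'eray and Fusy to non-orientable surfaces.
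\end{abstract}

\section{Introduction}

A \emph{map} is a connected graph drawn on a closed surface so that it cuts the surface into disks. It is \emph{unicellular} when there is only one disk. Its \emph{type} is the number $h\in\{0,\frac12,1,\ldots\}$ such that the surface has Euler characteristic $2-2h$. All our maps are rooted, and we write $\eps_h(n)$ and $\kappa_h(n)$ for the numbers of orientable and non-orientable unicellular maps of type $h$ with $n$ edges. These maps have $v=n+1-2h$ vertices.

The orientable numbers were computed by Lehman and Walsh~\cite{WL}, and by Harer and Zagier~\cite{HZ}. Chapuy~\cite{Cha} later found a recursion in which the number of edges stays fixed:
\begin{equation}\label{eq:chapuy}
2h\,\eps_h(n)=\sum_{i\geq1}\binom{v+2i}{2i+1}\eps_{h-i}(n).
\end{equation}
From his construction, Chapuy, F\'eray and Fusy~\cite{CFF} derived a correspondence between orientable unicellular maps and plane trees carrying a permutation with signed odd cycles. It preserves the underlying graph, and for this reason it gives access to the geometry of random maps as well as to their number (see e.g.~\cite{ACCR}).

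On non-orientable surfaces, Goulden and Jackson~\cite{GJ} obtained a summation formula and Ledoux~\cite{Led} a recursion in which both $h$ and $n$ vary; see~\cite{BCD} for other recursions of this kind. Bernardi~\cite{Ber} and Morales and Vassilieva~\cite{MV} gave combinatorial constructions for maps with coloured vertices, in which the type is not apparent. The closest result to ours is that of Bernardi and Chapuy~\cite[Theorem~7]{BC}. It concerns \emph{precubic} maps, which have degrees $1$ and $3$ only and are rooted at a leaf. If $\xi_h$ and $\eta_h$ count the orientable and non-orientable ones of type $h$ with a fixed number of edges, then
\begin{equation}\label{eq:BC}
(2h-1)\,\eta_h=4\binom{\ell}{3}\eta_{h-1}+3\binom{\ell}{3}\xi_{h-1},
\end{equation}
where $\ell$ is the number of non-root leaves in type $h-1$. For $\kappa_h(n)$ their method gives only an asymptotic relation. As explained in~\cite{CFF}, this is why the tree model was confined to orientable surfaces.

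In this paper we extend~\eqref{eq:BC} to all degree sequences (Theorem~\ref{thm:degrees}), and we give the exact non-orientable counterpart of~\eqref{eq:chapuy} (Theorem~\ref{thm:total}). The latter has negative terms, and we show that they cannot be avoided. We proceed in the opposite order to~\cite{Cha,CFF}: the recursions are deduced from a tree model with positive weights, valid on all surfaces, which preserves the underlying graph (Theorem~\ref{thm:trees}).

The proof of the tree model has two ingredients. The first, taken from Lass~\cite{Las} and Bernardi~\cite{Ber}, is to read a unicellular map as an Eulerian tour and apply the BEST theorem. After M\"obius inversion, this gives a sum over trees with signs. The second removes the signs: by a determinant argument, in the style of the matrix-tree theorem, such a sum depends on the weight given to a vertex through three numbers only. It then suffices to find positive weights with the same three numbers. This is a counting proof. It shows that a graph-preserving bijection exists, but it does not provide an efficient algorithm for it.

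\section{Maps, graphs and decorated trees}

In this section we define the two families of objects to be compared, and we compute the one generating series that is needed afterwards.

\subsection{Unicellular maps and their graphs}

\noindent{\bf Polygon gluings.} Number the sides of a polygon from $1$ to $2n$ along a \emph{tour} of its boundary. A rooted unicellular map with $n$ edges is a gluing of these sides in pairs. Each pair can be glued in two ways: the resulting edge is \emph{two-way} if the tour follows it once in each direction, and \emph{one-way} otherwise. The map is orientable if and only if it has no one-way edge. The \emph{root corner} lies between sides $2n$ and $1$. For $n=0$ there is one map, reduced to a vertex.

\medskip\noindent{\bf Mixed graphs.} A \emph{mixed graph} is a finite set of half-edges, partitioned into vertices. One half-edge is the \emph{leg}, and the others are paired into edges. Each edge is declared two-way or one-way. One-way edges are directed, from a half-edge called the \emph{tail} to a half-edge called the \emph{head}. Isomorphisms are bijections of half-edges preserving this structure. The \emph{size} of a vertex is its number of half-edges; its \emph{degree} does not count the leg. A vertex is \emph{balanced} if it has as many one-way tails as one-way heads.

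The \emph{graph} of a unicellular map is the mixed graph obtained by putting a leg in the root corner and directing the one-way edges along the tour.

\subsection{Decorated trees}

The vertices of a rooted plane tree will be called \emph{nodes}. We direct all edges toward the root, and we attach to the root a leg, regarded as a two-way tail. Each node then has one tail and an ordered list of heads.

\begin{definition}\label{def:tree}
A \emph{decorated tree} is a rooted plane tree with the following data.
\begin{enumerate}
\item A set of edges, called one-way, such that no node has two one-way heads. These edges form disjoint directed paths. The nodes on these paths are called \emph{initial}, \emph{inner} or \emph{final} according to their position, and the other nodes are \emph{plain}.
\item A permutation $\sigma$ of the nodes, each cycle of which is one of the following:
\begin{itemize}
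\item a \emph{plain cycle}, made of an odd number of plain nodes;
\item a \emph{passage}, made of one inner node and an even number of plain nodes;
\item a \emph{link}, made of one initial node, one final node (not necessarily of the same path), and any number of plain nodes.
\end{itemize}
\item A permutation $\pi$ of the set of passages and links.
\end{enumerate}
A link is \emph{tight} if it has even length and $\sigma$ sends its final node to its initial node. The \emph{weight} of the decorated tree is the product of a factor $2$ for each cycle of $\sigma$, a further factor $2$ for each tight link, and a factor $2^{m-1}$ for each cycle of $\pi$ of length $m$.
\end{definition}

The \emph{graph} of a decorated tree is the mixed graph obtained by merging the nodes in each cycle of $\sigma$, then merging the passages and links in each cycle of $\pi$, and forgetting the direction of the two-way edges.

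\subsection{Local weights and their series}

A \emph{star} is a non-empty finite set of half-edges, each of one of four \emph{kinds}: two-way tail, two-way head, one-way tail, one-way head. We mark these kinds by the variables $x,s,p,q$ respectively. A \emph{routing} of a star is a function $\varphi$ from its heads to its tails. It splits the star into \emph{nodes}, one node $\{t\}\cup\varphi^{-1}(t)$ for each tail $t$. We denote by $\alpha(\varphi)$ the number of two-way heads, and by $\beta(\varphi)$ the number of one-way heads, which are sent to one-way tails.

A \emph{local weight} $w$ assigns a rational number to each routing of each star, and is invariant under bijections preserving the kinds. Its \emph{series} is
\[
\widehat w=\sum_{(a,b,c,d)\neq 0}\frac{x^as^bp^cq^d}{a!\,b!\,c!\,d!}\ \sum_{\varphi}w(\varphi)\,(1+\theta)^{\alpha(\varphi)}(1+\delta)^{\beta(\varphi)},
\qquad \theta^2=\theta\delta=\delta^2=0,
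\]
where $\varphi$ runs over the routings of a star with $a,b,c,d$ half-edges of the four kinds. Thus $\widehat w$ records three numbers for each star: $\sum w$, $\sum w\alpha$ and $\sum w\beta$. Since $\alpha$ and $\beta$ are additive, the usual rules for exponential generating series apply.

Whether a node is plain, initial, inner or final can be read from the kinds of its half-edges. Given a routing in which no node has two one-way heads, we may therefore order the heads of each node and choose $\sigma$ and $\pi$ as in Definition~\ref{def:tree}. We call the result a \emph{block} if all the nodes get merged into one vertex, and we weight it as in that definition. Let $w_\tr(\varphi)$ be the total weight of the blocks with routing $\varphi$.

Throughout the paper we set $y=pq$ and
\[
A=z-s+x,\qquad C=z-s-x,\qquad B=C^2-4y,\qquad V=\log\frac{A}{\sqrt B}=\sum_{d\geq1}V_d\,z^{-d}.
\]
The polynomial $V_d$ is homogeneous of degree $d$ when $x,s$ have degree $1$ and $y$ has degree $2$. \emph{In series of local weights we always take $z=1$.}

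\begin{lemma}\label{lem:blocks}
One has $\displaystyle \widehat w_\tr=V+\frac{4sy\,\theta+2yC\,\delta}{AB}$.
\end{lemma}

\begin{proof}
Let $\tau=1/(1-s)$. Plain, final, initial and inner nodes, with their heads ordered, have respective series
\[
x\tau,\qquad xq\tau^2,\qquad p\tau(1+\theta s\tau),\qquad pq\tau^2(1+2\theta s\tau+\delta).
\]
Plain cycles give $2\sum_{m\text{ odd}}(x\tau)^m/m=\log(A/C)$. Passages and links give respectively
\begin{gather*}
\frac{2y\tau^2(1+2\theta s\tau+\delta)}{1-x^2\tau^2}=\frac{2y}{AC}(1+2\theta s\tau+\delta),\\
2xy\tau^3(1+\theta s\tau)\left(\frac1{(1-x\tau)^2}+\frac1{1-x^2\tau^2}\right)=\frac{4xy}{AC^2}(1+\theta s\tau),
\end{gather*}
where the second term in the large parentheses counts tight links a second time. As $C+2x=A$ and $C+x=1/\tau$, the sum of these two series is
\[
Y=\frac{2y}{C^2}+\frac{4sy\,\theta+2yC\,\delta}{AC^2}.
\]
A block is either a plain cycle or a cycle of $\pi$, so $\widehat w_\tr=\log(A/C)-\frac12\log(1-2Y)$. Expanding in $\theta$ and $\delta$ gives the result.
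\end{proof}

\section{Main results}

\subsection{Unicellular maps with a given graph}

Everything in this section rests on the following theorem, whose proof is postponed to Section~\ref{sec:proof}.

\begin{theorem}\label{thm:trees}
Let $G$ be a mixed graph with $n$ edges. The total weight of the decorated trees whose graph is isomorphic to $G$ is $2^{n+1}$ times the number of unicellular maps whose graph is isomorphic to $G$.
\end{theorem}

If each factor $2$ in the weight is read as the choice of a sign, then signed decorated trees are in graph-preserving bijection with $2^{n+1}$ copies of the set of unicellular maps. The case where $G$ has no one-way edge is~\cite[Theorem~5]{CFF}. The mixed graph determines both the type and the orientability of a map. Hence, on any given surface, the degrees, distances and cycles of a uniform unicellular map have the same joint law as in the graph of a weighted decorated tree.

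For example, in type $\frac12$ there is a single link, of length $2$, and nothing else is merged. The weight is then $2^{n+1}$. So $\kappa_{1/2}(n)$ counts plane trees with a marked directed path of positive length, and we find the classical value
\begin{equation}\label{eq:proj}
\kappa_{1/2}(n)=\frac12\left(4^n-\binom{2n}{n}\right).
\end{equation}

\subsection{The recursion for arbitrary degrees}

Let $\dd=(d_1,\ldots,d_v)$ be a sequence of positive integers, with sum $|\dd|$. We denote by $u_k(\dd)$ the number of unicellular maps with $k$ one-way edges and vertices labelled $1,\ldots,v$, in which vertex $i$ has degree $d_i$. The orientable and non-orientable maps are counted by $\xi=u_0$ and $\eta=\sum_{k\geq1}u_k$. For a function $f$ of such sequences, we define
\begin{align*}
(Sf)(\dd)&=\sum_{i=1}^v\ \sum_{r\geq2}\frac{2^{r-1}}{r!}\sum_{\substack{a_1+\cdots+a_r=d_i\\ a_1,\ldots,a_r\geq1}}f(d_1,\ldots,d_{i-1},a_1,\ldots,a_r,d_{i+1},\ldots,d_v),\\
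(Rf)(\dd)&=\sum_{i:\,d_i\geq2}(d_i-1)\,f(d_1,\ldots,d_{i-1},d_i-1,1,d_{i+1},\ldots,d_v).
\end{align*}
Both operators split one vertex, so they keep the number of edges and lower the type.

\begin{theorem}\label{thm:degrees}
Let $\dd$ have length $v$ and sum $2n\geq2$, and let $2h=n+1-v$. Then
\begin{equation}\label{eq:main}
(2h-1)\,\eta(\dd)+2h\,\xi(\dd)=\big((S-R)(\eta+\xi)\big)(\dd).
\end{equation}
More precisely, the following identities hold at $\dd$:
\begin{equation}\label{eq:refined}
\begin{aligned}
(2h-1)\,u_k&=Su_k-\tfrac12R(u_k+u_{k+1})\qquad(k\geq1),\\
2h\,u_0&=Su_0-\tfrac12R(2u_0+u_1).
\end{aligned}
\end{equation}
\end{theorem}

Iterating~\eqref{eq:refined} reduces all the numbers $u_k(\dd)$ to the sphere and the projective plane.

\medskip\noindent{\bf Remark.} Suppose that $\dd$ has $a\geq1$ entries equal to $1$, $b\geq 1$ entries equal to $3$, and no others. The terms $r=2$ of $S$ then cancel against $R$, and the right-hand side of~\eqref{eq:main} is $\frac23b\,(\eta+\xi)(1^{a+3}3^{b-1})$. Moreover $\eta_h=\frac{a}{2n}\cdot\frac{\eta(\dd)}{a!\,b!}$, and likewise for $\xi_h$. With $\ell=a+2$ we obtain
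\[
(2h-1)\eta_h+2h\,\xi_h=4\binom\ell3(\eta_{h-1}+\xi_{h-1}).
\]
Subtracting the orientable identity $2h\,\xi_h=\binom\ell3\xi_{h-1}$ of~\cite{Cha} gives~\eqref{eq:BC}.

\medskip
To prove the theorem, we first translate Theorem~\ref{thm:trees} into algebra. Write $V_\dd=V_{d_1}\cdots V_{d_v}$, and let $\mathcal A$ be the linear span of these products, for $v\geq1$. Consider the derivations
\[
D=x\partial_x+x\partial_s+(x^2+y)\partial_y,\qquad \Omega=\frac{1}{x^2-y}\,(x\partial_y-\partial_s).
\]
Using $A=C+2x$, one finds
\begin{equation}\label{eq:derivs}
DV=\frac{A^2-B}{2B}=\frac{e^{2V}-1}{2},\qquad \Omega V=\frac4{AB},\qquad \partial_sV=-\partial_zV.
\end{equation}
In particular $\mathcal A$ is stable under $D$ and $\partial_s$, and $\Omega F$ is a polynomial for $F\in\mathcal A$. Also $F|_{y=0}$ is divisible by $x$, since $V$ vanishes at $x=y=0$.

For a polynomial $H$ in $x,s,y$, let $\av H_k=k!\sum_{b\geq0}b!\,[x^bs^by^k]H$. These linear forms obey the following rules of integration by parts, which are immediate on monomials:
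\begin{equation}\label{eq:rules}
\av{xH}_k=\av{\partial_sH}_k,\qquad \av{sH}_k=\av{\partial_xH}_k,\qquad \av{\partial_yH}_k=\av H_{k+1}.
\end{equation}
For $F\in\mathcal A$ we set
\[
\lambda_0(F)=\av{x^{-1}F|_{y=0}}_0,\qquad \lambda_k(F)=\av{\Omega F}_{k-1}\quad(k\geq1).
\]
Finally, let $f_k(\dd)$ be defined like $u_k(\dd)$, with sizes in place of degrees.

\begin{proposition}\label{prop:count}
If $|\dd|=2n+1$, then $2^{n+1}f_k(\dd)=\lambda_k(V_\dd)$ for all $k\geq0$.
\end{proposition}

\begin{proof}
Both sides vanish for $k>n$, so let $b=n-k\geq0$. By Theorem~\ref{thm:trees}, the left-hand side is the total weight of the decorated trees with $k$ one-way edges, whose blocks are numbered and have sizes $d_1,\ldots,d_v$. We label the half-edges of each kind, which can be done in $(b+1)!\,b!\,k!^2$ ways. Such a labelled tree is built by choosing a sequence of $v$ blocks, and then joining each head to its own tail (one-way to one-way, two-way to two-way) without creating a cycle of nodes. The unused tail is the leg.

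We count the ways of joining. Suppose that $k\geq1$ and that there are $j$ final nodes, hence $j$ initial nodes and $k-j$ inner nodes. Join the tails of the inner nodes one at a time. At each step exactly one free one-way head is forbidden, namely the one at the start of the path ending at the current tail. Then join the tails of the initial nodes, with no restriction. This gives $(k-1)(k-2)\cdots j\cdot j!=j\,(k-1)!$ possibilities. Now, and also when $k=0$, there are $b+1$ components, each with one free tail. Each two-way head in turn may be joined to the free tail of any other component, which gives $b!$ possibilities.

For $k=0$ the total weight is therefore $b!\,[x^{b+1}s^by^0]V_\dd=\lambda_0(V_\dd)$, by Lemma~\ref{lem:blocks}. For $k\geq1$, the factor $j$ amounts to marking a final node. In a block, $\beta$ counts the inner nodes, and every other one-way head belongs to a final node. So blocks with a marked final node have series
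\[
y\partial_yV-\frac{2yC}{AB}=\frac{4xy}{AB}=xy\,\Omega V.
\]
As $\Omega$ is a derivation, the total weight is $b!\,(k-1)!\,[x^{b+1}s^by^k]\,xy\,\Omega V_\dd=\lambda_k(V_\dd)$.
\end{proof}

\begin{lemma}\label{lem:parts}
If $F\in\mathcal A$ is homogeneous of degree $2n+1$, then
\begin{align*}
\lambda_k(DF)&=n\,\lambda_k(F)+(\lambda_k+\lambda_{k+1})(\partial_s^2F)\qquad(k\geq1),\\
\lambda_0(DF)&=(n+1)\,\lambda_0(F)+(2\lambda_0+\lambda_1)(\partial_s^2F).
\end{align*}
\end{lemma}

\begin{proof}
The derivations $D$ and $x\partial_y-\partial_s$ commute, as one checks on $x,s,y$, and $D(x^2-y)=x^2-y$. Hence $\Omega D=(D+1)\Omega$. The polynomial $H=\Omega F$ is homogeneous of degree $2n-2$, so $x\partial_x+y\partial_y$ multiplies its monomials of the form $x^bs^by^{k-1}$ by $n-1$. By~\eqref{eq:rules},
\[
\lambda_k(DF)=n\av H_{k-1}+\av{x\partial_sH+x^2\partial_yH}_{k-1}=n\av H_{k-1}+\av{\partial_s^2H}_{k-1}+\av{\partial_s^2H}_k.
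\]
This is the first identity, because $\Omega$ commutes with $\partial_s$.

At $y=0$ we have $x\partial_yF=\partial_sF+x^2H$, hence $x^{-1}DF=\partial_xF+2\partial_sF+x^2H$. Under $\av{\cdot}_0$ the first term gives $(n+1)\lambda_0(F)$. By the first rule of~\eqref{eq:rules}, the other two give $2\lambda_0(\partial_s^2F)$ and $\lambda_1(\partial_s^2F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Let $\ee_i$ be the $i$th unit vector, and $(Pf)(\dd)=\sum_{i:\,d_i\geq2}(d_i-1)f(\dd-\ee_i)$. By~\eqref{eq:derivs} and Proposition~\ref{prop:count}, for $\dd$ of length $v$ and sum $2n+1$,
\[
\lambda_k(DV_\dd)=2^{n+1}(vf_k+Sf_k)(\dd),\qquad \lambda_k(\partial_s^2V_\dd)=2^n(P^2f_k)(\dd).
\]
On such sequences, Lemma~\ref{lem:parts} therefore reads
\begin{equation}\label{eq:planted}
\begin{aligned}
(2h-1)f_k&=Sf_k-\tfrac12P^2(f_k+f_{k+1})\qquad(k\geq1),\\
2h\,f_0&=Sf_0-\tfrac12P^2(2f_0+f_1).
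\end{aligned}
\end{equation}

It remains to pass from sizes to degrees. Rotating the polygon shows that, among the maps counted by $u_k(\dd)$ with $|\dd|=2n$, a proportion $d_i/(2n)$ have their root corner at vertex $i$. It follows that $2nf_k=Pu_k$ on sequences of sum $2n+1$. Moreover, a map rooted at a leaf is the same as a map with one edge less, the edge at that leaf becoming the leg. Thus $u_k(\dd,1)=2nf_k(\dd)$ when $|\dd|=2n-1$, and $Ru_k=2nPf_k$ on sequences of sum $2n$.

Next, $S$ and $P$ commute. Indeed, on the generating polynomials $\sum f(\dd)\,t_1^{d_1}t_2^{d_2}\cdots$, the operator $P$ acts as $\sum t_i^2\partial_{t_i}$, while each term of $S$ sets several variables equal, so the claim is the chain rule.

Let $g$ be the difference between the two sides of one of the identities~\eqref{eq:refined}, as a function on sequences of length $v$ and sum $2n$. Multiplying~\eqref{eq:planted} by $2n$ now gives $Pg=0$. If $g$ were non-zero, the lexicographically largest $\dd$ in its support would satisfy $(Pg)(\dd+\ee_1)=d_1g(\dd)\neq0$. This proves~\eqref{eq:refined}, and summing over $k$ gives~\eqref{eq:main}.
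\end{proof}

\subsection{The recursion for general unicellular maps}

We now forget the degrees. By convention, $\kappa_h(n)$ and $\eps_h(n)$ are zero when there is no surface of the required type.

\begin{theorem}\label{thm:total}
For $n\geq1$ and $v=n+1-2h\geq1$, one has
\begin{align*}
(2h-1)\,\kappa_h(n)={}&\sum_{i\geq1}\binom{v+2i}{2i+1}\Big(4^i\kappa_{h-i}(n)+(4^i-1)\,\eps_{h-i}(n)\Big)\\
&+\frac14\sum_{j\geq1}(-1)^j\binom{v+j}{j}\Big(2^j\kappa_{h-j/2}(n)+(2^j-2)\,\eps_{h-j/2}(n)\Big).
\end{align*}
\end{theorem}

Together with~\eqref{eq:chapuy} and~\eqref{eq:proj}, this determines every $\kappa_h(n)$ from the Catalan number $\eps_0(n)=\Cat(n)$ without changing $n$. The term $i=1$ gives the asymptotic relation of~\cite[Theorem~11]{BC}.

\medskip\noindent{\bf Remark.} For the Klein bottle, the theorem gives
\[
\kappa_1(n)=\left(3\binom{n+1}3+\frac12\binom{n+1}2\right)\eps_0(n)-\frac n2\,\kappa_{1/2}(n).
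\]
The ratio $\kappa_{1/2}(n)/\eps_0(n)$ grows like $n^{3/2}$, so it is not a rational function of $n$. The two coefficients above are therefore unique among rational functions. In particular, every linear recursion on the type with coefficients rational in $n$ has a negative term.

\medskip
Let $U_n(N)$ and $T_n(N)$ be the sums of $N^{\text{number of vertices}}$ over all unicellular maps with $n$ edges, and over the orientable ones, respectively. The theorem comes from eliminating $U_{n-1}$ between two difference equations.

\begin{proposition}\label{prop:diff}
For $n\geq1$,
\begin{align}
\tfrac N2\big(U_n(N+2)-U_n(N)\big)&=nU_n(N)+2n(2n-1)U_{n-1}(N)+T_n(N),\label{eq:up}\\
\tfrac{N-1}2\big(U_n(N)-U_n(N-2)\big)&=nU_n(N)-2n(2n-1)U_{n-1}(N)+T_n(N-1).\label{eq:down}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $N$ is an integer. Let $\UU_N=\sum_{n\geq0}2^{n+1}U_n(N)z^{-2n-1}$, and define $\TT_N$ similarly. Primes denote derivatives in $z$, and $\nu$ is the operator multiplying $z^{-2n-1}$ by $n$. We write $\av\cdot=\sum_k\av\cdot_k$, and we apply linear forms coefficientwise in $z$. The forms $\lambda_k$ vanish in even degree, so Proposition~\ref{prop:count} gives $\UU_N=\sum_k\lambda_k(e^{NV}-1)$, and more precisely
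\begin{equation}\label{eq:UT}
\TT_N=\av{x^{-1}((A/C)^N-1)}_0,\qquad \UU_N-\TT_N=4N\av{A^{N-1}B^{-N/2-1}}.
\end{equation}
By~\eqref{eq:derivs} we have $De^{NV}=\frac N2(e^{(N+2)V}-e^{NV})$. Summing Lemma~\ref{lem:parts} over $k$ then gives $\frac N2(\UU_{N+2}-\UU_N)=\nu\UU_N+2\UU_N''+\TT_N$, which is~\eqref{eq:up}.

We turn to~\eqref{eq:down}. Put $m=N-1$ and $\Delta=\TT_m-\TT_{m-1}$. From $A-C=2x$, $\partial_s=-\partial_z$ and~\eqref{eq:rules} we obtain
\begin{equation}\label{eq:T1}
\TT_j-\TT_{j-1}=2\av{A^{j-1}C^{-j}}_0,\qquad \av{(A/C)^m}_0=1-\TT_m'.
\end{equation}
The derivation $\partial_x-\partial_s$ sends $A$ to $2$ and kills $B$ and $C$. Therefore
\begin{equation}\label{eq:T2}
m\Delta=\av{(\partial_x-\partial_s)(A/C)^m}_0=(\nu+1)\TT_m-\TT_m''.
\end{equation}

Let $H_j=A^jB^{-N/2}$, $g_j=\av{H_j}$ and $c_j=\av{CH_j}_0$. By~\eqref{eq:T1}, $c_m=1-\TT_m'$ and $2c_{m-1}=\Delta$. Since $s-x=z-A$, applying~\eqref{eq:rules} to $\av{(\partial_x-\partial_s)H_j}$ gives
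\begin{equation}\label{eq:g1}
2j\,g_{j-1}=zg_j-g_{j+1}.
\end{equation}
The quantity $\av{(\partial_x+\partial_s)H_j}=2jg_{j-1}-2g_j'$ can be computed in two other ways. It equals $zg_j-\av{CH_j}$, because $s+x=z-C$. It also equals $\av{CH_j}-c_j$, because $(\partial_x+\partial_s)H_j=\partial_y(CH_j)$. Adding these two expressions, we get
\begin{equation}\label{eq:g2}
4j\,g_{j-1}=4g_j'+zg_j-c_j.
\end{equation}

By~\eqref{eq:UT}, $\UU_N-\TT_N=2\av{\partial_yH_m}=2g_m-2\av{H_m}_0$. With~\eqref{eq:T1}, this yields $\UU_N=2g_m+\TT_m$; the same orientable term is split off in the formula of~\cite{GJ}. Next, \eqref{eq:UT} and the difference of~\eqref{eq:g2} and~\eqref{eq:g1} at $j=m-1$ give
\[
\UU_{N-2}-\TT_{m-1}=4(m-1)g_{m-2}=8g_{m-1}'+2g_m-\Delta.
\]
Hence $\UU_N-\UU_{N-2}=2\Delta-8g_{m-1}'$. Using~\eqref{eq:g2} at $j=m$, then~\eqref{eq:T2} and $(zg_m)'=-2\nu g_m$, we conclude that
\[
\tfrac m2(\UU_N-\UU_{N-2})=m\Delta-4g_m''-(zg_m)'-\TT_m''=\nu\UU_N-2\UU_N''+\TT_m.
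\]
This is~\eqref{eq:down}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Half the sum of~\eqref{eq:up} and~\eqref{eq:down} reads
\[
nU_n(N)+\frac{T_n(N)+T_n(N-1)}2=\frac N4\big(U_n(N+2)-U_n(N-2)\big)+\frac{U_n(N-2)-U_n(N)}4.
\]
Extracting the coefficient of $N^v$, and omitting the argument $n$, we find
\begin{align*}
(2h-1)\kappa_h+2h\,\eps_h={}&\sum_{i\geq1}4^i\binom{v+2i}{2i+1}(\kappa_{h-i}+\eps_{h-i})\\
&+\frac14\sum_{j\geq1}(-1)^j\binom{v+j}j\big(2^j\kappa_{h-j/2}+(2^j-2)\eps_{h-j/2}\big).
\end{align*}
It remains to subtract~\eqref{eq:chapuy}, which holds trivially when $h$ is not an integer.
\end{proof}

\section{From Eulerian tours to decorated trees}\label{sec:proof}

This section contains the proof of Theorem~\ref{thm:trees}. Fix a mixed graph $G$ with $n$ edges, $k$ of them one-way. A map, or a decorated tree, \emph{on} $G$ is such an object together with an isomorphism from its graph to $G$. Counting objects on $G$ multiplies both quantities in the theorem by the number of automorphisms of $G$. We write $\Map(G)$ for the number of unicellular maps on $G$.

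An \emph{orientation} of $G$ is a choice of tail and head on each two-way edge, the leg being a two-way tail. It turns each vertex $a$ into a star. A family $(\varphi_a)$ of routings of these stars gives each edge $e$ a \emph{successor}: the edge, or the leg, containing the image of the head of $e$. The family is \emph{acyclic} if the successor function has no cycle. For a local weight $w$, we set
\[
Z_G(w)=\sum_{\text{orientations}}\ \ \sum_{(\varphi_a)\text{ acyclic}}\ \prod_a w(\varphi_a).
\]
A family is acyclic exactly when splitting the vertices into nodes produces a tree directed toward the leg. Consequently \emph{the total weight of the decorated trees on $G$ is $Z_G(w_\tr)$}.

\begin{lemma}\label{lem:exchange}
The number $Z_G(w)$ depends on $w$ only through the series $\widehat w$.
\end{lemma}

\begin{proof}
Fix an orientation. Let $Q$ be the $0$--$1$ matrix, indexed by edges, with $Q_{ee'}=1$ when $e'$ is the successor of $e$. If the family is acyclic then $Q$ is nilpotent, and otherwise $1$ is an eigenvalue of $Q$. So $\det(I-Q)$ is the indicator of acyclicity.

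Expand this determinant as an alternating sum of principal minors of $Q$. In each of them, sort the rows by the vertex containing the head and the columns by the vertex containing the tail. The submatrix becomes block-diagonal, with one block per vertex, and its determinant vanishes unless all blocks are square. Summing over all families of routings, we see that the contribution of our orientation is a polynomial, independent of $w$, in the numbers
\[
m(X,Y)=\sum_\varphi w(\varphi)\,\det\big(\mathbf 1_{\varphi(i)=t}\big)_{i\in X,\ t\in Y}.
\]
Here $\varphi$ runs over the routings of one star, and $X$ and $Y$ are lists of distinct heads and of distinct tails of that star, of the same length. It suffices to show that $\widehat w$ determines these numbers.

If $X$ or $Y$ contains two half-edges of the same kind, exchanging them preserves $w$ and changes the sign of the determinant. Hence $m(X,Y)=0$ in that case. Otherwise the lists have length at most $2$. By invariance of $w$, the number $m(X,Y)$ depends on $Y$ only through its list of kinds, so it is enough to determine its sum over all $Y$ with these kinds.

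Let $\chi_i(\varphi)$ be the indicator that the head $i$ is sent to a one-way tail. Summing over $Y$ replaces the determinant by $1$ in length $0$, by $\chi_i$ or $1-\chi_i$ in length $1$, and by
\[
\pm\det\begin{pmatrix}1-\chi_i&\chi_i\\ 1-\chi_j&\chi_j\end{pmatrix}=\pm(\chi_j-\chi_i)
\]
in length $2$. Thus only $\sum w$ and the sums $\sum w\chi_i$ are needed. By invariance again, $\sum w\chi_i$ equals $\sum w\alpha$ or $\sum w\beta$, according to the kind of $i$, divided by the number of heads of that kind. All these sums are recorded by $\widehat w$.
\end{proof}

We now express the number of maps in the same form. Build a directed graph from $G$ by replacing each two-way edge by two opposite arcs, each one-way edge by two parallel arcs, and the leg by a single loop. All arcs are distinguishable. Let $\Eul(G)$ be the number of Eulerian tours of this directed graph which start with the loop coming from the leg.

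We also define a local weight $w_\eu$. It is zero on unbalanced stars. On a balanced star of size $d$, the value $w_\eu(\varphi)$ is $2\,(d-1)!$ times the number of tails $t$ such that $\varphi$ sends every head to $t$.

\begin{lemma}\label{lem:best}
One has $Z_G(w_\eu)=2^{n+1-k}\,\Eul(G)$.
\end{lemma}

\begin{proof}
Both sides vanish if some vertex is unbalanced. Otherwise each vertex $a$ has in-degree and out-degree equal to its size $|a|$. The BEST theorem~\cite[Section~5.6]{Sta} states that $\Eul(G)$ is then $\prod_a(|a|-1)!$ times the number of spanning trees of the directed graph which are directed toward the vertex of the leg. (Both numbers are zero if $G$ is disconnected.) That is,
\[
\Eul(G)=\prod_a(|a|-1)!\ \sum_{\mathfrak t}2^{k(\mathfrak t)},
\]
where $\mathfrak t$ runs over the spanning trees of $G$ whose one-way edges point toward the leg, and $k(\mathfrak t)$ is the number of these edges.

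On the other hand, $Z_G(w_\eu)$ is $\prod_a2(|a|-1)!$ times the number of ways to choose an orientation and one tail at each vertex, so that sending all heads to the chosen tails is acyclic. This condition means that the chosen tails are the leg and the tails of a spanning tree $\mathfrak t$ directed toward it. If $G$ has $v$ vertices, there remain $n-v+1-k+k(\mathfrak t)$ two-way edges outside $\mathfrak t$, which are oriented freely. Comparing the two expressions proves the lemma.
\end{proof}

\begin{lemma}\label{lem:log}
One has $\log(1+\widehat w_\eu)=\widehat w_\tr$.
\end{lemma}

\begin{proof}
Read the factor $(d-1)!$ as a linear order on the half-edges other than the chosen tail $t$. These half-edges then contribute a word in the letters $x,s,p,q$, and the words in $x,s$ alone have series $1/C$.

If $t$ is two-way, the word has as many letters $p$ as $q$, and $\alpha=\beta=0$. This case contributes
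\[
2x\sum_{j\geq0}\binom{2j}j\frac{y^j}{C^{2j+1}}=2xB^{-1/2}.
\]
If $t$ is one-way, the word has one more $q$ than $p$. At $\theta=\delta=0$ this case contributes
\[
2\sum_{j\geq1}\binom{2j-1}j\frac{y^j}{C^{2j}}=CB^{-1/2}-1.
\]
Here every head goes to a one-way tail, so $s$ and $y$ must be replaced by $s(1+\theta)$ and $y(1+\delta)$. Altogether,
\[
1+\widehat w_\eu=AB^{-1/2}+(\theta s\partial_s+\delta y\partial_y)\big(CB^{-1/2}\big)=\frac{A}{\sqrt B}\left(1+\frac{4sy\,\theta+2yC\,\delta}{AB}\right).
\]
Its logarithm is the series of Lemma~\ref{lem:blocks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Write $G'\preceq G$ if the mixed graph $G'$ is obtained from $G$ by refining the partition of the half-edges into vertices.

Given a tour counted by $\Eul(G)$, write its $2n$ arcs after the initial loop along the sides of a polygon. Glue together the two sides coming from each edge of $G$, matching the corresponding half-edges. This produces a unicellular map whose half-edges, edges and directed one-way edges are identified with those of $G$. Its vertices are the classes of half-edges generated by adjacency at a corner of the polygon, the leg lying in the root corner. So the condition that consecutive arcs meet at a vertex of $G$ says exactly that we have a map on some $G'\preceq G$. Conversely, a map on $G'\preceq G$ determines the tour up to exchanging the two arcs of each one-way edge. Therefore
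\[
\Eul(G)=2^k\sum_{G'\preceq G}\Map(G').
\]
This holds for every mixed graph. By M\"obius inversion in a product of partition lattices, and by Lemma~\ref{lem:best},
\begin{equation}\label{eq:mobius}
2^{n+1}\Map(G)=\sum_{G'\preceq G}Z_{G'}(w_\eu)\prod_a(-1)^{j_a-1}(j_a-1)!,
\end{equation}
where $j_a$ is the number of vertices of $G'$ contained in the vertex $a$ of $G$.

Define a local weight by
\[
w_\ma(\varphi)=\sum_{\{K_1,\ldots,K_j\}}(-1)^{j-1}(j-1)!\prod_{i=1}^jw_\eu(\varphi|_{K_i}),
\]
the sum being over the partitions of the star into unions of nodes of $\varphi$. A family of routings of $G'$ is also a family of routings of $G$, with the same successor function. Hence the right-hand side of~\eqref{eq:mobius} equals $Z_G(w_\ma)$. By the exponential formula and Lemma~\ref{lem:log},
\[
\widehat w_\ma=\log(1+\widehat w_\eu)=\widehat w_\tr.
\]
Lemma~\ref{lem:exchange} now gives $2^{n+1}\Map(G)=Z_G(w_\tr)$, which is the total weight of the decorated trees on $G$.
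\end{proof}

\end{document}
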